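\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\bL}{\mathbf L}
\newcommand{\D}{\mathcal D}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\title[Riesz transforms associated with convex potentials]{Dimension-free and weighted norm inequalities for Riesz transforms associated with convex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L=-\Delta+V$, where $V\ge0$ is a confining convex potential on a convex open subset of $\Rn$, with Dirichlet boundary conditions. If $\varphi$ is the ground state, the derivative associated with $L$ is
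\[
\delta=\nabla-\nabla\log\varphi ,
\]
as in the theory of Hermite and Laguerre expansions. We prove that, for $1<p<\infty$, the Riesz transform $\delta^kL^{-k/2}$ is bounded on $L^p$ for all such operators if and only if $(k-2)p\le2$. Its norm then has a bound that depends on $p$ alone. For $\nabla L^{-1/2}$ and $V^{1/2}L^{-1/2}$ we obtain dimension-free bounds for all $1<p<\infty$ under a much weaker hypothesis: $V\ge\kappa V(x)$ on at least half of each sphere centred at $x$. The fraction one half cannot be lowered. We also prove the corresponding estimates with Muckenhoupt weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\Rn$ be a nonempty open set and let $V:\Omega\to[0,\infty)$ be a locally bounded Borel function. We study the Friedrichs extension $L$ of
\[
-\Delta+V\quad\text{on }C_c^\infty(\Omega).
\]
We put $V=\infty$ outside $\Omega$. All other functions on $\Omega$ are extended by zero.

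We call $(\Omega,V)$ a \emph{convex pair} if $\Omega$ and $V$ are convex and the sets $\{V\le\lambda\}$, $\lambda<\infty$, are bounded. In this case $L$ has discrete spectrum. Its lowest eigenvalue $E>0$ is simple and has a positive normalized eigenfunction $\varphi=e^{-W}$. By a theorem of Brascamp and Lieb \cite[Theorem 6.1]{BL}, $W$ is convex. The operators
\[
\delta_j=\varphi\,\partial_j\,\varphi^{-1}=\partial_j+\partial_jW,\qquad \delta_j^*=-\partial_j+\partial_jW
\]
factorize $L$:
\begin{equation}\label{eq-factor}
L=\sum_{j=1}^n\delta_j^*\delta_j+E .
\end{equation}
Write $\delta^ku=\varphi\nabla^k(u/\varphi)$ for the tensor with the $n^k$ entries $\delta_{j_1}\cdots\delta_{j_k}u$, and give it the Euclidean norm. The \emph{Riesz transform of order $k$} is $\delta^kL^{-k/2}$.

The model is the Laguerre operator, for which
\[
\Omega=(0,\infty)^n,\qquad V(x)=|x|^2+\sum_{j=1}^n\frac{\nu_j^2-1/4}{x_j^2}.
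\]
This is a convex pair when $\nu\in[1/2,\infty)^n$. Its ground state is a multiple of $e^{-|x|^2/2}\prod_jx_j^{\nu_j+1/2}$, so $\delta_j=\partial_j+x_j-(\nu_j+\frac12)/x_j$ is the usual Laguerre derivative. The first-order Laguerre transforms were treated by Nowak and Stempak \cite{NS}, and those of higher order in one dimension in \cite{BFRS}. Bui \cite{Bui} proved weighted estimates for all orders, all dimensions and all $\nu\in(-1,\infty)^n$. These works rest on the explicit formula for the heat kernel. Our aim is to find out how much of this theory follows from the shape of the potential alone.

For general potentials the answer is known when $p\le2$ and the order is one. The operators $\nabla L^{-1/2}$ and $V^{1/2}L^{-1/2}$ are then bounded on $L^p$ for every $V\ge0$ \cite{Si,AB}. The constants are independent of $n$ and $V$, as shown by Dziuba\'nski \cite{Dz}; see also \cite{KW,O1}, and \cite{OSS,O2} for the endpoint $p=1$. For each $p>2$ both operators can be unbounded \cite{Sh,Dz}. The main positive results for $p>2$ assume a reverse H\"older condition on $V$ \cite{Sh,AB}. That condition excludes potentials which grow exponentially, vanish on an open set or have a hard wall. Dimension-free bounds for $p>2$ have been proved for the harmonic oscillator \cite{HRST,DV}, for certain polynomials with constants depending on the degree \cite{UZ}, and for operators with a product structure \cite{Wr,K}. For potentials of power or exponential growth, $V^aL^{-a}$ is studied in a fixed dimension in \cite{KW}.

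Our main result determines the orders and exponents for which convexity suffices.

\begin{thm}\label{thm-convex}
Let $k\ge1$ be an integer and let $1<p<\infty$.
\begin{enumerate}[{\rm (a)}]
\item Suppose that $(k-2)p\le2$; that is, either $k\le2$, or $k=3$ and $p\le2$. There is a constant $C_p$, depending only on $p$, such that
\[
\|\delta^kL^{-k/2}f\|_p\le C_p\|f\|_p,\qquad f\in L^2(\Omega)\cap L^p(\Omega),
\]
for every convex pair $(\Omega,V)$ in every dimension.
\item If $(k-2)p>2$, then $\delta^kL^{-k/2}$ is unbounded on $L^p$ for some convex pair in $\R^2$.
\end{enumerate}
\end{thm}

On a bounded convex domain the Calder\'on--Zygmund inequality $\|\nabla^2u\|_p\le C\|\Delta u\|_p$ for the Dirichlet problem holds when $1<p\le2$, and in general it fails when $p>2$ \cite{Ad,Fr}. The proof of the case $k=2$ shows that the ground state accounts for the whole failure.

\begin{cor}\label{cor-CZ}
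For every convex pair and every $1<p<\infty$,
\[
\Big\|\nabla^2u-\frac u\varphi\nabla^2\varphi\Big\|_{L^p(\Omega)}\le C_p\|Lu\|_p,\qquad u\in\Dom L .
\]
\end{cor}

At the first order we need neither convexity nor a ground state. Let $\sigma$ be the normalized surface measure on $S^{n-1}$ and let $0<\kappa\le1$. We say that $V$ satisfies the \emph{median condition} if
\begin{equation}\label{M}\tag{M}
\sigma\{\omega\in S^{n-1}:V(x+r\omega)\ge\kappa V(x)\}\ge\frac12\qquad\text{for all }x\in\Rn,\ r>0 .
\end{equation}

\begin{thm}\label{thm-median}
Assume \eqref{M} and let $1<p<\infty$. Then
\begin{equation}\label{eq-main1}
C_{p,\kappa}^{-1}\|L^{1/2}u\|_p\le\|\nabla u\|_p+\|V^{1/2}u\|_p\le C_{p,\kappa}\|L^{1/2}u\|_p,\qquad u\in\Dom L^{1/2}.
\end{equation}
Moreover, for $0<a<\frac12+\frac1{2p}$,
\begin{equation}\label{eq-main2}
\|(-\Delta)^au\|_{L^p(\Rn)}+\|V^au\|_p\le C_{p,a,\kappa}\|L^au\|_p,\qquad u\in\Dom L^a,
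\end{equation}
where $(-\Delta)^a$ is the fractional Laplacian of $\Rn$. The constants depend only on the indicated parameters.
\end{thm}

Both theorems have weighted versions. The weight classes are recalled in Section~2.

\begin{thm}\label{thm-weights}
Let $1<p<\infty$ and $w\in A_p(\Rn)$.
\begin{enumerate}[{\rm (a)}]
\item Under \eqref{M}, the operators $\nabla L^{-1/2}$ and $V^{1/2}L^{-1/2}$ are bounded on $L^p_w(\Omega)$.
\item For a convex pair, $\delta L^{-1/2}$ and $\delta^2L^{-1}$ are bounded on $L^p_w(\Omega)$. So is $\delta^3L^{-3/2}$ if, in addition, $p<2$ and $w\in RH_{(2/p)'}$.
\end{enumerate}
The bounds depend only on $n$, $p$, $w$ and, in {\rm (a)}, on $\kappa$.
\end{thm}

We add some remarks on the scope of these results.
\begin{itemize}
\item Theorem \ref{thm-convex} applies to $|x|^\beta$ with $\beta\ge1$, to $e^{|x|^2}$, and to the Dirichlet Laplacian of any bounded convex domain. It also applies to the Calogero--Moser potential $|x|^2+g\sum_{i<j}(x_i-x_j)^{-2}$, $g\ge0$, on a Weyl chamber. One constant serves for all of them.
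\item If the sets $\{V<\lambda\}$ are convex, then $V\ge V(x)$ on an open half-space with $x$ on its boundary. So \eqref{M} holds with $\kappa=1$. In particular this is the case for convex pairs.
\item A sum of any number of such potentials satisfies $V(x)\le V(x+z)+V(x-z)$, and hence \eqref{M} with $\kappa=1/2$. An example is the many-body potential $\sum_{i<j}\phi(|x_i-x_j|)$ with $\phi\ge0$ nondecreasing. Condition \eqref{M} also survives, with a smaller $\kappa$, multiplication of $V$ by a Borel function bounded above and away from zero.
\item The fraction $1/2$ in \eqref{M} and the threshold $\frac12+\frac1{2p}$ in \eqref{eq-main2} are best possible; see Remark \ref{rem-sharp}. We do not try to optimize the dependence of the constants on $p$.
\item Our results do not contain the theorem of \cite{Bui}, which allows $\nu_j<1/2$ and all orders. Theorem \ref{thm-convex}(b) shows that boundedness at all orders needs more than convexity.
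\end{itemize}

Let us describe the methods. As in \cite{Dz,O1}, we start from the positivity of $I-(-\Delta)^aL^{-a}$. To go beyond $p=2$ we split this operator according to two time scales. A comparison with a step potential on the line bounds each piece on $L^\infty$. Free resolvents form a Markov chain, and this lets us add the pieces by an argument of Garsia \cite{Ga} from martingale theory, with no loss in the dimension.

For higher orders we use the intertwining $\delta L=(L+2\nabla^2W)\delta$, in the spirit of Bakry \cite{Ba}. A Hardy inequality and Theorem \ref{thm-median} allow us to compare the square roots of $L$ and $L+2\nabla^2W$ on every $L^p$, which gives the second order. (For $V=0$, an $L^2$ energy estimate for $\delta u$ on convex domains appears in the work of Sun \cite{Su} on nodal sets.) The third order comes from an exact cancellation in $L^2$, akin to the iterated gradient identities of \cite{Le}. We pass from $L^2$ to $p<2$ by the obstacle method of Ouyang, Spector and Stockdale \cite{OSS}.

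Section 2 gathers the tools that we quote. Section 3 contains the resolvent estimates and the bounds for positive operators. The results stated above are proved in Section~4.

\bigskip

We may and do work with real-valued functions. Vectors and tensors carry the Euclidean norm, and scalar operators act on them entrywise. We write $p'=p/(p-1)$ and $p^*=\max\{p,p'\}$. Constants are independent of $n$ except in Theorem \ref{thm-AM}, in the counterexamples and in the weighted estimates.

\section{Preliminaries}

For $t>0$ set
\[
H_t=e^{t\Delta},\qquad P_t=e^{-tL},\qquad G_t=(I-t\Delta)^{-1},\qquad R_t=(I+tL)^{-1},
\]
and let $H_0=G_0=I$. Thus $tR_t=\int_0^\infty e^{-r/t}P_r\,dr$, and similarly for $G_t$. Let $B_t$ be the Brownian motion generated by $\Delta$ and let $\tau=\inf\{t\ge0:B_t\notin\Omega\}$. The Feynman--Kac formula reads
\begin{equation}\label{eq-FK}
P_tf(x)=\mathbb E_x\Big[f(B_t)\exp\Big(-\int_0^tV(B_r)\,dr\Big);\ \tau>t\Big].
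\end{equation}
In particular $0\le P_t\le H_t$ and $0\le R_t\le G_t$. Here and below, inequalities between scalar operators refer to their action on nonnegative functions. We put $G_*f=\sup_{s\ge0}G_s|f|$.

\begin{lem}\label{lem-standard}
Let $1<p<\infty$. The following hold with constants independent of $n$, $\Omega$ and $V$.
\begin{enumerate}[{\rm (i)}]
\item $\|\nabla u\|_p\le C_p\|(-\Delta)^{1/2}u\|_p$ and $\|\dv F\|_p\le C_p\|(-\Delta)^{1/2}F\|_p$ for functions $u$ and vector fields $F$ in $H^1(\Rn)$.
\item $\|G_*f\|_p\le C_p\|f\|_p$.
\item $\|(tL)^bP_t\|_{p\to p}\le C_{p,b}$ for $b,t>0$.
\item Let $\mathcal H,\mathcal K$ be Hilbert spaces. A bounded linear operator $L^p\to L^p(\mathcal H)$ extends entrywise to an operator $L^p(\mathcal K)\to L^p(\mathcal H\otimes\mathcal K)$, and its norm grows at most by a factor $C_p$.
\end{enumerate}
\end{lem}

Part (i) is Stein's theorem \cite{S2} together with its dual. Parts (ii) and (iii) follow from the maximal and analyticity theorems in \cite[Chapter III]{S1}. Part (iv) follows from the Khintchine--Kahane inequality.

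We shall use the following case of the rearrangement inequality for multiple integrals of Burchard and Schmuckenschl\"ager.

\begin{thm}[\cite{BS}]\label{thm-BS}
Let $n\ge2$, let $f_1,\dots,f_N\ge0$ be bounded measurable functions on $S^{n-1}$, and let $c_2,\dots,c_N\ge0$. Then
\[
\int_{(S^{n-1})^N}\prod_{i=1}^Nf_i(\omega_i)\prod_{i=2}^Ne^{c_i\,\omega_{i-1}\cdot\omega_i}\,d\sigma(\omega_1)\cdots d\sigma(\omega_N)
\]
does not decrease when the $f_i$ are replaced by their symmetric decreasing rearrangements about a common pole.
\end{thm}

The next lemma allows us to remove the boundary.

\begin{lem}\label{lem-approx}
Assume \eqref{M}. Let $V_N\ge0$ be locally bounded Borel functions on $\Rn$ which increase to $V$ almost everywhere, and let $L_N=-\Delta+V_N$ on $\Rn$. For $f\in L^2(\Omega)$ and $t,a,\eps>0$,
\[
e^{-tL_N}f\to P_tf\quad\text{and}\quad(L_N+\eps)^{-a}f\to(L+\eps)^{-a}f\qquad\text{in }L^2(\Rn).
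\]
One may take $\eps=0$ if the spectrum of $L_1$ has a positive lower bound.
\end{lem}

\begin{proof}
Brownian motion spends no time in a null set. By dominated convergence, $e^{-tL_N}f$ therefore tends, pointwise and in $L^2$, to the right side of \eqref{eq-FK} without the restriction $\tau>t$. On $\{\tau=t\}$ we have $f(B_t)=0$. So we must show that $\int_0^tV(B_r)\,dr=\infty$ almost surely on $\{\tau<t\}$.

Let $z\notin\Omega$. By \eqref{M}, $\mathbb P_z(B_r\notin\Omega)\ge1/2$ for all $r$. Hence, for each $h>0$, the path spends positive time outside $\Omega$ during $[0,h]$ with probability at least $1/2$. Letting $h\to0$ and using Blumenthal's zero-one law, we see that this probability is $1$. The strong Markov property at $\tau$ now gives the first limit. The second follows by integrating the first against $t^{a-1}e^{-\eps t}dt$.
\end{proof}

Finally we recall the weight classes. A weight $w$ on $\Rn$ belongs to $A_p$, respectively to $RH_s$, if
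\[
\Big(\fint_Qw\Big)\Big(\fint_Qw^{1-p'}\Big)^{p-1}\le C,\qquad\text{respectively}\qquad\Big(\fint_Qw^s\Big)^{1/s}\le C\fint_Qw,
\]
for all cubes $Q$. The class $RH_1$ contains all weights. Let $\mathcal M$ be the Hardy--Littlewood maximal operator over cubes and let $\mathcal M_rg=(\mathcal M|g|^r)^{1/r}$. If $v\in A_s$ with $s>1$, then $\mathcal M$ is bounded on $L^s_v$, $v\in A_{s-\eps}$ for some $\eps>0$, and the weights $\min\{v,N\}$ belong to $A_s$ uniformly in $N$. For $1<p<q_0\le\infty$ we have (see \cite{AM})
\begin{equation}\label{eq-dualweight}
w\in A_p\cap RH_{(q_0/p)'}\iff w^{1-p'}\in A_{p'/q_0'}.
\end{equation}
The following is a special case of the good-$\lambda$ theorem of Auscher and Martell.

\begin{thm}[{\cite[Theorem 3.1]{AM}}]\label{thm-AM}
Let $1<s<\infty$, $v\in A_s$ and $b\ge1$. Let $F,\Gamma\ge0$ be measurable with $\mathcal MF\in L^s_v$. Suppose that on each cube $Q$ we have $F\le F_Q'+F_Q''$, where $F_Q',F_Q''\ge0$,
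\[
\|F_Q'\|_{L^\infty(Q)}\le b\inf_Q\mathcal MF\qquad\text{and}\qquad\fint_QF_Q''\le\inf_Q\Gamma .
\]
Then $\|\mathcal MF\|_{L^s_v}\le C\|\Gamma\|_{L^s_v}$, where $C$ depends only on $n$, $s$, $b$ and the $A_s$ constant of $v$.
\end{thm}

\section{Some resolvent estimates and $L^p$-boundedness of positive operators}

In this section $\Omega=\Rn$, the potential satisfies \eqref{M}, and $0<\inf V\le\sup V<\infty$. No constant will depend on these two bounds.

\subsection{Some resolvent estimates}
We have the resolvent identities
\begin{equation}\label{eq-res}
G_s-R_s=sG_sVR_s=sR_sVG_s,\qquad R_t=\frac stR_s+\Big(1-\frac st\Big)R_sR_t .
\end{equation}
The resolvents have nonnegative kernels, so these identities extend from $L^2$ to $L^1$ and $L^\infty$. They imply
\begin{equation}\label{eq-mass}
sR_sV\le1\qquad\text{and}\qquad\|VL^{-1}f\|_1\le\|f\|_1 .
\end{equation}
Indeed, $sR_sV=sR_sVG_s1=1-R_s1$. For $f\ge0$ we have $\|sVR_sf\|_1=\|sG_sVR_sf\|_1\le\|f\|_1$, and $sR_sf$ increases to $L^{-1}f$ as $s\to\infty$.

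Condition \eqref{M} enters this section only through the next proposition.

\begin{prop}\label{prop-barrier}
For $s\ge0$, $t>0$ and $x\in\Rn$,
\[
G_sR_t1(x)\le\frac1{\sqrt{1+\kappa tV(x)}}+\frac12\sqrt{\frac st}.
\]
\end{prop}

\begin{proof}
We may assume that $n\ge2$. Indeed, if $n=1$ we regard $V$ as a function on $\R^2$ that does not depend on the second variable. Condition \eqref{M} persists, because the set in \eqref{M} contains at least one point of each antipodal pair.

Translate so that $x=0$, and put $\lambda=\kappa V(0)$, $\Sigma=\{V\ge\lambda\}$ and $\Sigma^*=\{y:y_1>0\}$. We claim that for $h\ge0$ and $r>0$,
\begin{equation}\label{eq-compare}
H_hP_r1(0)\le\mathbb E_0\exp\Big(-\lambda\int_h^{h+r}\chi_\Sigma(B_\theta)\,d\theta\Big)\le\mathbb E_0\exp\Big(-\lambda\int_h^{h+r}\chi_{\Sigma^*}(B_\theta)\,d\theta\Big).
\end{equation}
The first inequality follows from \eqref{eq-FK} and the Markov property. The second is obvious if $V$ has convex sublevel sets, since $\Sigma$ then contains a rotation of $\Sigma^*$.

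In general, let $c>0$ and $0<t_1<\dots<t_N$. Write $\mathbb E_0\prod_ie^{-c\chi_\Sigma(B_{t_i})}$ as a Gaussian integral in the polar coordinates $B_{t_i}=\rho_i\omega_i$. For fixed radii the angular integral has the form in Theorem \ref{thm-BS}, with
\[
f_i(\omega)=e^{-c\chi_\Sigma(\rho_i\omega)},\qquad c_i=\frac{\rho_{i-1}\rho_i}{2(t_i-t_{i-1})}.
\]
By \eqref{M}, the rearrangement of $f_i$ about $-e_1$ is at most $e^{-c\chi_{\Sigma^*}}$ almost everywhere. Hence
\[
\mathbb E_0\prod_ie^{-c\chi_\Sigma(B_{t_i})}\le\mathbb E_0\prod_ie^{-c\chi_{\Sigma^*}(B_{t_i})}.
\]
Take $c=\lambda r/N$ and $t_i=h+ir/N$. For any Borel set $\Sigma$, the map $\theta\mapsto\chi_\Sigma(B_\theta)$ is bounded and continuous from $(0,\infty)$ to $L^1(\mathbb P_0)$. So the Riemann sums converge in $L^1(\mathbb P_0)$, and \eqref{eq-compare} follows.

Averaging \eqref{eq-compare} in $h$ and $r$ gives $G_sR_t1(0)\le G_s\psi(0)$, where $\psi=\psi(y_1)$ is the bounded solution of $\psi-t\psi''+t\lambda\chi_{(0,\infty)}\psi=1$. With $b=\sqrt{1+\lambda t}$,
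\[
\psi(y_1)=\begin{cases}1-(1-b^{-1})e^{y_1/\sqrt t},&y_1\le0,\\ b^{-2}+(b^{-1}-b^{-2})e^{-by_1/\sqrt t},&y_1\ge0.\end{cases}
\]
Thus $\psi(y_1)\le b^{-1}+\max\{-y_1,0\}/\sqrt t$. This settles the case $s=0$. For $s>0$, the operator $G_s$ acts on functions of $y_1$ by convolution with $(2\sqrt s)^{-1}e^{-|y_1|/\sqrt s}$. Therefore $G_s\psi(0)\le b^{-1}+\frac12\sqrt{s/t}$.
\end{proof}

\begin{prop}\label{prop-key}
For all $s,t>0$,
\[
\|tG_sVR_t1\|_\infty\le3\kappa^{-1/2}\max\{1,\sqrt{t/s}\}.
\]
\end{prop}

\begin{proof}
If $t\le s$, then $tR_t\le sR_s$, and the left side is at most $1$ by \eqref{eq-res}. Let $s<t$. By \eqref{eq-res} and Proposition \ref{prop-barrier},
\[
\begin{aligned}
sG_sVR_t1&\le\frac st(G_s-R_s)1+(G_s-R_s)R_t1\le\frac st+sR_s\big(VG_sR_t1\big)\\
&\le\frac st+\frac{sR_s(V^{1/2})}{\sqrt{\kappa t}}+\frac12\sqrt{\frac st}\,sR_sV .
\end{aligned}
\]
By \eqref{eq-mass} and the Cauchy--Schwarz inequality, $R_s(V^{1/2})\le(R_sV)^{1/2}\le s^{-1/2}$. Hence the right side is at most $3\kappa^{-1/2}\sqrt{s/t}$. Now multiply by $t/s$.
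\end{proof}

\subsection{$L^p$-boundedness of some positive operators}

We begin with an inequality of Rosenthal type for the free resolvents. The summation by parts in its proof is taken from Garsia's treatment of increasing processes \cite{Ga}.

\begin{lem}\label{lem-sum}
Let $1<p<\infty$ and $0<s_1<\dots<s_N$. Let $g,\nu_1,\dots,\nu_N$ be nonnegative functions in $L^p(\Rn)$ such that
\begin{equation}\label{eq-carleson}
\sum_{i<l}G_{s_l}\nu_i\le G_{s_l}g,\qquad l=1,\dots,N.
\end{equation}
Then
\[
\Big\|\sum_{i=1}^NG_{s_i}^2\nu_i\Big\|_p\le p\|g\|_p+p\Big(\sum_{i=1}^N\|G_{s_i}\nu_i\|_p^p\Big)^{1/p}.
\]
\end{lem}

\begin{proof}
Put $s_0=0$ and
\[
\Pi_i=\frac{s_{i-1}}{s_i}I+\Big(1-\frac{s_{i-1}}{s_i}\Big)G_{s_i}.
\]
Then $\Pi_i$ is convolution with a symmetric probability measure $\pi_i$, and $\Pi_iG_{s_{i-1}}=G_{s_i}$. Equip $(\Rn)^{N+1}$ with the measure $dx\,d\pi_1(\xi_1)\cdots d\pi_N(\xi_N)$, and let $X_i=x+\xi_1+\dots+\xi_i$. Integrals and norms of functions of the $X_i$ refer to this measure. Let $\Theta\ge0$ be a function of $X_l,\dots,X_N$, let $\phi\ge0$ and let $0\le i<l$. Taking $X_l$ as a variable of integration in place of $x$, we get
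\[
\int\phi(X_i)\,\Theta=\int(\Pi_l\cdots\Pi_{i+1}\phi)(X_l)\,\Theta .
\]
Set $Y_i=(G_{s_i}\nu_i)(X_i)$. This identity and \eqref{eq-carleson} give
\begin{equation}\label{eq-past}
\int\Theta\sum_{i<l}Y_i=\int\Theta\sum_{i<l}(G_{s_l}\nu_i)(X_l)\le\int\Theta\,(G_{s_l}g)(X_l)=\int\Theta\,g(X_0).
\end{equation}

Let $Z_l=\sum_{i\ge l}Y_i$, with $Z_{N+1}=0$, and let $\Theta_l=Z_l^{p-1}-Z_{l+1}^{p-1}$. Then $\Theta_l$ is a nonnegative function of $X_l,\dots,X_N$, and
\[
Z_1^p=\sum_i(Z_i^p-Z_{i+1}^p)\le p\sum_iY_iZ_i^{p-1}=p\sum_l\Theta_l\sum_{i\le l}Y_i .
\]
By \eqref{eq-past},
\[
\int Z_1^p\le p\sum_l\int\Theta_l\big(g(X_0)+Y_l\big)\le p\int Z_1^{p-1}\Big(g(X_0)+\max_lY_l\Big).
\]
Since $\|Y_l\|_p=\|G_{s_l}\nu_l\|_p<\infty$, H\"older's inequality bounds $\|Z_1\|_p$ by the right side of the asserted estimate. Finally, $\sum_iG_{s_i}^2\nu_i(x)$ is the average of $Z_1$ over $\xi_1,\dots,\xi_N$, so Jensen's inequality finishes the proof.
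\end{proof}

\begin{prop}\label{prop-Laplacian}
If $1<p<\infty$ and $0<a<\frac12+\frac1{2p}$, then
\[
\|(-\Delta)^aL^{-a}f\|_p\le C_{p,a,\kappa}\|f\|_p,\qquad f\in L^2\cap L^p.
\]
\end{prop}

\begin{proof}
We may assume that $f\ge0$. Put $Tf=f-(-\Delta)^aL^{-a}f=(L^a-(-\Delta)^a)L^{-a}f$. We have
\[
L^a-(-\Delta)^a=\frac a{\Gamma(1-a)}\int_0^\infty(H_s-P_s)\frac{ds}{s^{1+a}},\qquad L^{-a}=\frac1{\Gamma(a)}\int_0^\infty P_t\,t^{a-1}dt,
\]
and $H_s-P_s=\int_0^sH_hVP_{s-h}\,dh$. Substitute $r=s-h+t$ and use
\[
\int_0^r\frac{t^{a-1}\,dt}{(h+r-t)^{1+a}}=\frac1{a(h+r)}\Big(\frac rh\Big)^a .
\]
The result is
\begin{equation}\label{eq-T}
Tf=\frac{\sin\pi a}\pi\int_0^\infty\!\!\int_0^\infty\Big(\frac rh\Big)^aH_hVP_rf\,\frac{dh\,dr}{h+r}.
\end{equation}
All these integrals converge absolutely in $L^2$, because $V$ is bounded and $\inf V>0$.

For $l\in\mathbb Z$ put
\[
\mu_lf=\int_{2^{l-1}}^{2^l}VP_rf\,dr .
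\]
Split \eqref{eq-T} into the regions $2^{l-1}<r\le2^l$, $2^{l-j-1}<h\le2^{l-j}$, where $j,l\in\mathbb Z$. Since
\[
G_s^2=\int_0^\infty\frac h{s^2}e^{-h/s}H_h\,dh\ge\frac1{2es}\int_{s/2}^sH_h\,dh,
\]
we obtain, with an absolute constant $C$,
\begin{equation}\label{eq-Tsplit}
0\le Tf\le C\sum_{j\in\mathbb Z}\frac{2^{ja}}{1+2^j}\,T_jf,\qquad T_jf=\sum_{l\in\mathbb Z}G_{2^{l-j}}^2\mu_lf .
\end{equation}

Fix $j$ and let $j_+=\max\{j,0\}$. For $t\ge2^l$ we have $\sum_{i\le l}\mu_if\le e\,tVR_tf$. By \eqref{eq-res}, this gives
\begin{equation}\label{eq-mu1}
\sum_{i\le l}G_s\mu_if\le eG_sf\qquad\text{for }s\ge2^l .
\end{equation}
The same bound with $f=1$ and $t=2^l$, together with Proposition \ref{prop-key}, gives
\[
G_{2^{l-j}}\mu_l1\le K_j:=3e\kappa^{-1/2}2^{j_+/2}.
\]
By H\"older's inequality, $(G_{2^{l-j}}\mu_lf)^p\le K_j^{p-1}G_{2^{l-j}}\mu_l(f^p)$. We integrate, sum over $l$ and use \eqref{eq-mass}:
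\begin{equation}\label{eq-mu2}
\sum_l\|G_{2^{l-j}}\mu_lf\|_p^p\le K_j^{p-1}\|VL^{-1}(f^p)\|_1\le K_j^{p-1}\|f\|_p^p .
\end{equation}

Let $l_1<\dots<l_N$ lie in one residue class modulo $j_++1$. Put $s_i=2^{l_i-j}$ and $\nu_i=\mu_{l_i}f$. Then $s_i\ge2^{l_{i-1}}$ for $i\ge2$, so \eqref{eq-mu1} yields \eqref{eq-carleson} with $g=ef$. Apply Lemma \ref{lem-sum} and \eqref{eq-mu2}, exhaust the residue class, and add over the classes. This gives
\[
\|T_jf\|_p\le p(j_++1)\big(e+K_j^{1/p'}\big)\|f\|_p\le C_{p,\kappa}(j_++1)2^{j_+/(2p')}\|f\|_p .
\]
The series \eqref{eq-Tsplit} therefore converges in $L^p$ when $0<a<1-\frac1{2p'}=\frac12+\frac1{2p}$.
\end{proof}

\begin{prop}\label{prop-potential}
If $1<p<\infty$ and $0<a<\frac12+\frac1{2p}$, then $\|V^aL^{-a}f\|_p\le C_{p,a,\kappa}\|f\|_p$.
\end{prop}

\begin{proof}
Let $f\ge0$. In the formula $L^{-a}=\frac{\sin\pi a}\pi\int_0^\infty R_t\,t^{a-1}dt$, substitute $t=\rho/V(x)$ at the point $x$. Then
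\[
V^aL^{-a}f=\frac{\sin\pi a}\pi\int_0^\infty S_\rho f\,\rho^{a-1}d\rho,\qquad S_\rho f(x)=\big(R_{\rho/V(x)}f\big)(x).
\]
For $\rho\le1$ we use $S_\rho f\le G_*f$ and Lemma \ref{lem-standard}(ii).

Let $\rho>1$. Since $tR_t\le L^{-1}$, we have $S_\rho f\le\rho^{-1}VL^{-1}f$. Thus $\|S_\rho\|_{1\to1}\le\rho^{-1}$ by \eqref{eq-mass}. Proposition \ref{prop-barrier} with $s=0$ gives $\|S_\rho\|_{\infty\to\infty}\le(\kappa\rho)^{-1/2}$. By interpolation, $\|S_\rho\|_{p\to p}\le\kappa^{-1/2}\rho^{-\frac12-\frac1{2p}}$, and the integral converges.
\end{proof}

\section{Estimates for the Riesz transforms}

We treat the first order, then the higher orders, and finally the weights.

\subsection{The first order}

\begin{proof}[Proof of Theorem \ref{thm-median}]
Let $f\in L^2(\Omega)\cap L^p(\Omega)$ and $\eps>0$. The potentials $\min\{V,N\}+\eps$ satisfy \eqref{M} with the same $\kappa$, so Propositions \ref{prop-Laplacian} and \ref{prop-potential} apply to them. Let $N\to\infty$ and use Lemma \ref{lem-approx}. By Fatou's lemma and the lower semicontinuity of the $L^p$ norm under convergence of distributions,
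\begin{equation}\label{eq-eps}
\|(-\Delta)^a(L+\eps)^{-a}f\|_p+\|V^a(L+\eps)^{-a}f\|_p\le C_{p,a,\kappa}\|f\|_p .
\end{equation}
The operator $L$ is injective. Hence, if $f=L^au$, then $(L+\eps)^{-a}f\to u$ in $L^2$ as $\eps\to0$, and \eqref{eq-main2} follows in the same way. The case $a=1/2$ and Lemma \ref{lem-standard}(i) give the upper bound in \eqref{eq-main1}.

For the lower bound, let $g\in L^2(\Omega)\cap L^{p'}(\Omega)$ and $v_\eps=(L+\eps)^{-1/2}g$. By \eqref{eq-eps} for the exponent $p'$,
\[
|\langle L^{1/2}u,L^{1/2}v_\eps\rangle|=\Big|\int_\Omega(\nabla u\cdot\nabla v_\eps+Vuv_\eps)\Big|\le C_{p,\kappa}\big(\|\nabla u\|_p+\|V^{1/2}u\|_p\big)\|g\|_{p'} .
\]
Since $L^{1/2}v_\eps\to g$ in $L^2$, the proof is complete.
\end{proof}

\begin{rem}\label{rem-sharp}
Both thresholds in Theorem \ref{thm-median} are sharp. In the examples $V=0$. We use the fact that $L^au=c_a\int_0^\infty(u-P_su)s^{-1-a}ds$ lies in $L^p$ whenever $0<a<1$ and $u,Lu\in L^p$.

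(i) Let $\frac12<\gamma<1$ and $\Omega=\{re^{i\theta}:r>0,\ 0<\theta<\pi/\gamma\}$. The complement of $\Omega$ is a convex cone. So \eqref{M} holds with $\frac12$ replaced by $1-\frac1{2\gamma}$, which tends to $\frac12$ as $\gamma\to1$. Let $u=\eta(r)r^\gamma\sin\gamma\theta$, where $\eta$ is a smooth cutoff equal to $1$ near $0$. Then $u$ and $Lu$ are bounded and have bounded support, but $\nabla u\notin L^p$ for $p\ge2/(1-\gamma)$.

(ii) Let $\Omega=(0,\infty)$ and $u(x)=xe^{-x^2}$. For $-1<x<0$,
\[
|(-\Delta)^au(x)|=c_a\int_0^\infty\frac{u(y)\,dy}{(y-x)^{1+2a}}\ge c_a'|x|^{1-2a}.
\]
So \eqref{eq-main2} fails for $\frac12+\frac1{2p}\le a<1$.
\end{rem}

\subsection{Higher orders}

Let $(\Omega,V)$ be a convex pair. Since $V$ is locally Lipschitz in $\Omega$, the derivatives of $W$ up to order three lie in $L^r_{\rm loc}(\Omega)$ for all $r<\infty$. In particular $W\in C^2(\Omega)$. Put
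\[
m=(|\nabla W|^2+E)^{1/2},\qquad U=2\nabla^2W .
\]
The equation $L\varphi=E\varphi$ says that
\begin{equation}\label{eq-Riccati}
\Delta W+V=|\nabla W|^2+E=m^2 .
\end{equation}
As $W$ is convex and $V\ge0$, it follows that $V\le m^2$, and that $0\le U\le2m^2$ in the sense of symmetric matrices.

We first consider the special case $\Omega=\Rn$. \emph{This assumption is in force up to and including Proposition \ref{prop-third}.} We write $\D=\Dom L^{1/2}$ and $\delta^*F=\sum_j\delta_j^*F_j$.

\begin{lem}\label{lem-Hardy}
For $1<p<\infty$, $u\in\D$ and $F\in\D^n$,
\begin{equation}\label{eq-first}
\|\nabla u\|_p+\|mu\|_p\le C_p\|L^{1/2}u\|_p,\qquad\|\delta^*F\|_p\le C_p\|L^{1/2}F\|_p .
\end{equation}
The first inequality also holds for vector-valued $u$. In particular, $\|\delta u\|_p\le C_p\|L^{1/2}u\|_p$.
\end{lem}

\begin{proof}
We first prove the Hardy inequality
\begin{equation}\label{eq-Hardy}
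\|mu\|_p\le p^*\|\nabla u\|_p+\|V^{1/2}u\|_p\qquad\text{whenever }u,\nabla u\in L^p(\Rn).
\end{equation}
By a cutoff argument we may assume that $u$ has compact support. Convexity gives $0\le(\nabla^2W\nabla W)\cdot\nabla W\le m^2\Delta W$, and so
\[
\begin{aligned}
\dv(m^{p-2}\nabla W)&=m^{p-2}\Delta W+(p-2)m^{p-4}(\nabla^2W\nabla W)\cdot\nabla W\\
&\ge\min\{1,p-1\}\,m^{p-2}\Delta W .
\end{aligned}
\]
Multiply by $|u|^p$ and integrate by parts. Together with \eqref{eq-Riccati} and $V\le mV^{1/2}$, this yields
\[
\int m^p|u|^p=\int m^{p-2}(\Delta W+V)|u|^p\le\int(m|u|)^{p-1}\big(p^*|\nabla u|+V^{1/2}|u|\big).
\]
H\"older's inequality gives \eqref{eq-Hardy}.

By interpolation $\|P_t\|_{p\to p}\le e^{-2Et/p^*}$, so $u\in L^p$ whenever $L^{1/2}u\in L^p$. The first inequality in \eqref{eq-first} now follows from \eqref{eq-Hardy} and Theorem \ref{thm-median} with $\kappa=1$. It extends to vectors by Lemma \ref{lem-standard}(iv), and so does \eqref{eq-main2}. The second inequality follows, since Lemma \ref{lem-standard}(i) gives $\|\delta^*F\|_p\le C_p\|(-\Delta)^{1/2}F\|_p+\|mF\|_p$.
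\end{proof}

By the case $p=2$ of the lemma, the form $\|L^{1/2}F\|_2^2+\int UF\cdot F$ is closed on $\D^n$. Let $\bL=L+U$ be the associated self-adjoint operator on $L^2(\Rn;\Rn)$. Its spectrum lies in $[E,\infty)$.

\begin{lem}\label{lem-intertwine}
The operator $\bL$ has the following properties.
\begin{enumerate}[{\rm (i)}]
\item $C_c^\infty(\Rn;\Rn)$ is a core for $\bL$, and $|e^{-t\bL}F|\le P_t|F|$.
\item If $u\in\Dom L$, then $\delta u\in\D^n$ and $\langle\bL^{1/2}\delta u,\bL^{1/2}\Phi\rangle=\langle Lu,\delta^*\Phi\rangle$ for all $\Phi\in\D^n$.
\item If $u\in\Dom L^{3/2}$, then $\delta u\in\Dom\bL$ and $\bL\delta u=\delta Lu$.
\end{enumerate}
\end{lem}

\begin{proof}
We start with a uniqueness statement. Suppose that $Z\in L^2(\Rn;\Rn)$ satisfies $\Delta Z=(V+U)Z$ in the sense of distributions. Then $Z\in H^2_{\rm loc}$ and
\[
\Delta|Z|^2=2|\nabla Z|^2+2(V+U)Z\cdot Z\ge0 .
\]
An integrable nonnegative subharmonic function on $\Rn$ vanishes, so $Z=0$.

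It follows that $\bL(C_c^\infty)$ is dense in $L^2$. Since $\bL^{-1}$ is bounded, $C_c^\infty$ is a core. The matrices $e^{-tU(x)}$ are contractions, so Trotter's product formula gives the domination in (i).

Let $u\in\Dom L\subset H^2_{\rm loc}$. Denoting derivatives of $V$ and $W$ by subscripts, we have in the sense of distributions
\[
(-\Delta+V)\delta_iu=\delta_iLu-(V_i+\Delta W_i)u-2\nabla W_i\cdot\nabla u .
\]
By \eqref{eq-Riccati}, $V_i+\Delta W_i=2\nabla W_i\cdot\nabla W$. Therefore $(-\Delta+V+U)\delta u=\delta Lu$. On the other hand, by \eqref{eq-first} with $p=2$ there is $F\in\D^n$ such that $\langle\bL^{1/2}F,\bL^{1/2}\Phi\rangle=\langle Lu,\delta^*\Phi\rangle$ for all $\Phi\in\D^n$. The uniqueness statement applies to $Z=F-\delta u\in L^2$, and this proves (ii).

If moreover $Lu\in\D$, then $\langle Lu,\delta^*\Phi\rangle=\langle\delta Lu,\Phi\rangle$ for $\Phi\in C_c^\infty$, and by density for $\Phi\in\D^n$. This proves (iii).
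\end{proof}

The perturbation $U$ is not small. Nevertheless Lemma \ref{lem-Hardy}, used at the two exponents $p$ and $p'$, controls its effect on the square root.

\begin{prop}\label{prop-roots}
For $1<p<\infty$ and $F\in\D^n$ we have $\|L^{1/2}F\|_p\le C_p\|\bL^{1/2}F\|_p$.
\end{prop}

\begin{proof}
Let $\Psi=\bL^{1/2}F$, $\mathbf R_t=(I+t\bL)^{-1}$ and $\Phi\in C_c^\infty(\Rn;\Rn)$. The resolvent identity for forms gives
\[
\begin{aligned}
\langle\Psi-L^{1/2}F,\Phi\rangle&=\langle(L^{-1/2}-\bL^{-1/2})\Psi,L^{1/2}\Phi\rangle\\
&=\frac1\pi\int_0^\infty\!\!\int_{\Rn}U\mathbf R_t\Psi\cdot tR_tL^{1/2}\Phi\,dx\,\frac{dt}{\sqrt t}.
\end{aligned}
\]
For every $t$,
\[
|tR_tL^{1/2}\Phi|=|L^{-1/2}(\Phi-R_t\Phi)|\le2L^{-1/2}G_*\Phi .
\]
By Lemma \ref{lem-intertwine}(i), $\frac1\pi\int_0^\infty|\mathbf R_t\Psi|\,t^{-1/2}dt\le L^{-1/2}|\Psi|$. Since $0\le U\le2m^2$, we conclude from Lemmas \ref{lem-Hardy} and \ref{lem-standard}(ii) that
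\[
|\langle\Psi-L^{1/2}F,\Phi\rangle|\le4\big\|mL^{-1/2}|\Psi|\big\|_p\big\|mL^{-1/2}G_*\Phi\big\|_{p'}\le C_p\|\Psi\|_p\|\Phi\|_{p'} .\qedhere
\]
\end{proof}

\begin{prop}\label{prop-second}
For $1<p<\infty$ and $u\in\Dom L$,
\begin{equation}\label{eq-second}
\|\delta^2u\|_p+\|m\,\delta u\|_p\le C_p\|Lu\|_p .
\end{equation}
\end{prop}

\begin{proof}
Let $\Psi$ be a vector field in $L^2\cap L^{p'}$ and let $\Phi=\bL^{-1/2}\Psi$. By Lemma \ref{lem-intertwine}(ii), and then by \eqref{eq-first} and Proposition \ref{prop-roots} for the exponent $p'$,
\[
|\langle\bL^{1/2}\delta u,\Psi\rangle|\le\|Lu\|_p\|\delta^*\Phi\|_{p'}\le C_p\|Lu\|_p\|\Psi\|_{p'} .
\]
Hence $\|\bL^{1/2}\delta u\|_p\le C_p\|Lu\|_p$. The same two results for the exponent $p$ give
\[
\|\nabla\delta u\|_p+\|m\,\delta u\|_p\le C_p\|L^{1/2}\delta u\|_p\le C_p\|Lu\|_p .
\]
It remains to note that $|\delta^2u|\le|\nabla\delta u|+m|\delta u|$.
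\end{proof}

For the third order we must compare $L$ and $\bL$ themselves.

\begin{prop}\label{prop-maximal}
If $F\in\Dom\bL$, then $F\in(\Dom L)^n$, and $\|LF\|_p\le C_p\|\bL F\|_p$ for $1<p\le2$.
\end{prop}

\begin{proof}
\textbf{Case 1: $p=2$.} Differentiating \eqref{eq-Riccati} twice, we get
\begin{equation}\label{eq-U}
-\Delta U_{ij}+2\nabla W\cdot\nabla U_{ij}=2\partial_i\partial_jV-(U^2)_{ij}
\end{equation}
in the sense of distributions. Let $F\in C_c^\infty(\Rn;\Rn)$. By \eqref{eq-factor}, the rule $\delta_l(UF)=U\delta_lF+(\partial_lU)F$, and the positivity of $U$,
\[
\begin{aligned}
2\langle LF,UF\rangle&\ge2\sum_l\int(\partial_lU)F\cdot\delta_lF\\
&=\sum_{i,j}\int\Big(\nabla U_{ij}\cdot\nabla(F_iF_j)+2(\nabla W\cdot\nabla U_{ij})F_iF_j\Big)\\
&=2\sum_{i,j}\langle\partial_i\partial_jV,F_iF_j\rangle-\|UF\|_2^2 .
\end{aligned}
\]
The last sum is nonnegative, as one sees by mollifying the convex function $V$. The term $\|UF\|_2^2$ therefore cancels in
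\[
\|\bL F\|_2^2=\|LF\|_2^2+2\langle LF,UF\rangle+\|UF\|_2^2\ge\|LF\|_2^2 .
\]
By Lemma \ref{lem-intertwine}(i), this extends to all $F\in\Dom\bL$, with $\bL F=LF+UF$. In particular $\|U\bL^{-1}\|_{2\to2}\le2$.

\medskip

\textbf{Case 2: $1<p<2$.} Since $L\bL^{-1}=I-U\bL^{-1}$, Marcinkiewicz interpolation reduces the claim to
\begin{equation}\label{eq-weak}
|\{|U\bL^{-1}\Psi|>2\lambda\}|\le\frac5\lambda\|\Psi\|_1,\qquad\Psi\in L^1\cap L^2,\ \lambda>0 .
\end{equation}
We follow the method of \cite{OSS}, using a vector form of the Brezis--Strauss equation \cite{BrS}; compare \cite{O2,BHV}.

For $\eps>0$ and $z\in\Rn$ let $\beta_\eps(z)=\lambda z/\max\{|z|,\eps\}$. This is the gradient of $J_\eps(|z|)$, where $J_\eps$ is convex and increasing and $0\le J_\eps(r)\le\lambda r^2/(2\eps)$. Minimizing
\[
\tfrac12\|\bL^{1/2}F\|_2^2+\int J_\eps(|F|)-\langle\Psi,F\rangle
\]
over $\D^n$, we find $F\in\Dom\bL$ such that
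\[
\bL F+\mu=\Psi,\qquad\mu=\beta_\eps(F).
\]
Let $\eta>0$. By convexity, the bound $|e^{-t\bL}F|\le H_t|F|$ and Jensen's inequality,
\[
\langle F-e^{-t\bL}F,\beta_\eta(F)\rangle\ge\int J_\eta(|F|)-\int J_\eta(H_t|F|)\ge0 .
\]
Dividing by $t$ and letting $t\to0$ gives $\langle\bL F,\beta_\eta(F)\rangle\ge0$. Hence $\int\mu\cdot\beta_\eta(F)\le\lambda\|\Psi\|_1$. As $\eta\to0$ the integrand increases to $\lambda|\mu|$, so $\|\mu\|_1\le\|\Psi\|_1$. We have $|\mu|\le\lambda$, with equality on $\{|F|>\eps\}$. Thus
\[
\|\mu\|_2^2\le\lambda\|\Psi\|_1,\qquad|\{|F|>\eps\}|\le\|\Psi\|_1/\lambda .
\]
Given a cube $Q$, choose $\eps$ so that $\eps\sup_Q\|U\|\le\lambda$. Since $U\bL^{-1}\Psi=UF+U\bL^{-1}\mu$, Case 1 gives
\[
|\{x\in Q:|U\bL^{-1}\Psi(x)|>2\lambda\}|\le|\{|F|>\eps\}|+\frac4{\lambda^2}\|\mu\|_2^2\le\frac5\lambda\|\Psi\|_1 .
\]
As $Q$ is arbitrary, \eqref{eq-weak} follows.
\end{proof}

\begin{prop}\label{prop-third}
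For $1<p\le2$ and $u\in\Dom L^{3/2}$ we have $\|\delta^3u\|_p\le C_p\|L^{3/2}u\|_p$.
\end{prop}

\begin{proof}
Apply in turn the vector-valued extension of \eqref{eq-second}, Proposition \ref{prop-maximal}, Lemma \ref{lem-intertwine}(iii) and Lemma \ref{lem-Hardy}:
\[
\|\delta^2(\delta u)\|_p\le C_p\|L\delta u\|_p\le C_p\|\bL\delta u\|_p=C_p\|\delta Lu\|_p\le C_p\|L^{3/2}u\|_p .\qedhere
\]
\end{proof}

We can now treat a general convex pair.

\begin{proof}[Proof of Theorem \ref{thm-convex} and Corollary \ref{cor-CZ}]
(a) The case $\Omega=\Rn$ is contained in Lemma \ref{lem-Hardy} and Propositions \ref{prop-second} and \ref{prop-third}. In general, put
\[
V_N(x)=\inf_{y\in\Omega}\big(V(y)+N|x-y|\big),\qquad x\in\Rn .
\]
Each $(\Rn,V_N)$ is a convex pair, and $V_N$ increases to $V$ outside the null set $\partial\Omega$. On a compact subset of $\Omega$ the subgradients of $V$ are bounded, so $V_N=V$ there for large $N$. We mark the objects attached to $V_N$ with the index $N$.

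We have $E_1\le E_N\le E$ and $\int(|\nabla\varphi_N|^2+V_N\varphi_N^2)\le E$. The form domain of $L_1$ embeds compactly in $L^2$. Along a subsequence, therefore, $E_N\to E'$ and $\varphi_N\to\psi$ in $L^2$, where $\psi\ge0$ and $\|\psi\|_2=1$. By Fatou's lemma $\psi=0$ almost everywhere outside $\Omega$. Lemma \ref{lem-approx} gives $P_t\psi=e^{-tE'}\psi$. Since $E'\le E$, it follows that $E'=E$ and $\psi=\varphi$.

Apply interior elliptic estimates to the equation $\Delta\varphi_N=(V-E_N)\varphi_N$. They show that $W_N\to W$ in $C^2_{\rm loc}(\Omega)$ and that $\nabla^3W_N\to\nabla^3W$ in $L^r_{\rm loc}(\Omega)$ for all $r<\infty$.

Let $k\le3$, $f\in L^2(\Omega)\cap L^p(\Omega)$, $u=L^{-k/2}f$ and $u_N=L_N^{-k/2}f$. These functions lie in $H^k_{\rm loc}(\Omega)$, and $u_N\to u$ in $L^2$ by Lemma \ref{lem-approx}. Moving the derivatives onto a test function, we see that $\delta_N^ku_N\to\delta^ku$ as distributions on $\Omega$, and likewise $m_N\delta_Nu_N\to m\,\delta u$. By lower semicontinuity of the $L^p$ norm, (a) and \eqref{eq-second} hold for $(\Omega,V)$. The corollary follows from \eqref{eq-second} and the identity
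\[
\nabla^2u-\frac u\varphi\nabla^2\varphi=\delta^2u-\nabla W\otimes\delta u-\delta u\otimes\nabla W .
\]

(b) Choose $1<\gamma<2$ such that $(k-2\gamma)p\ge2$. Take $V=0$ on the convex sector
\[
\Omega=\{z=re^{i\theta}:0<r<1,\ 0<\theta<\pi/\gamma\}.
\]
Let $\mathcal J_\alpha$ be the Bessel function of order $\alpha$ and let $j_\alpha$ be its first positive zero. Then $\varphi=c\mathcal J_\gamma(j_\gamma r)\sin\gamma\theta$. The function $u=\mathcal J_{2\gamma}(j_{2\gamma}r)\sin2\gamma\theta$ is a bounded eigenfunction, so $L^{k/2}u\in L^p$. Near the vertex,
\[
u/\varphi=h(|z|^2)\operatorname{Re}z^\gamma ,
\]
where $h$ is analytic and $h(0)\ne0$. Since $\gamma$ is not an integer, $|\nabla^k\operatorname{Re}z^\gamma|=c_{k,\gamma}r^{\gamma-k}$ with $c_{k,\gamma}>0$. Replacing $h(|z|^2)$ by $h(0)$ changes $\nabla^k(u/\varphi)$ by $O(r^{\gamma-k+2})$. Hence $|\delta^ku|$ is comparable to $r^{2\gamma-k}\sin\gamma\theta$ for small $r$, and $\delta^ku\notin L^p(\Omega)$.
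\end{proof}

\subsection{Weighted estimates}

Let $D$ be one of the operators $\nabla$ and $V^{1/2}$ (with $k=1$) or $\delta^k$ (with $k\le3$), under the corresponding hypothesis of Theorem \ref{thm-weights}. Put $q_0=\infty$ if $k\le2$ and $q_0=2$ if $k=3$. We have shown that $\mathcal R=DL^{-k/2}$ is bounded on $L^2$ and on $L^q$ for $1<q<q_0$. From now on constants may depend on $n$, $\kappa$ and the exponents.

We do not have pointwise bounds for the kernel of $\mathcal R$. Following an idea of Sikora \cite{Si}, we use the locality of $D$ and the wave equation instead.

\begin{lem}\label{lem-offdiag}
Let $1<q<q_0$, and let $K_1,K_2\subset\Omega$ be Borel sets at distance $d$. Then
\[
\|\chi_{K_2}DL^nP_t\chi_{K_1}\|_{q\to q}\le Ct^{-n-k/2}e^{-cd^2/t},\qquad t>0 .
\]
\end{lem}

\begin{proof}
Since $DL^nP_t=\mathcal RL^{n+k/2}P_t$, Lemma \ref{lem-standard}(iii) gives the bound without the exponential factor for every exponent in $(1,q_0)$. By interpolation it suffices to prove the full bound on $L^2$, and we may assume that $d\ge\sqrt t$.

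The domination $P_t\le H_t$ gives the Davies--Gaffney estimate for $L$. Consequently $\cos(s\sqrt L)$ enlarges supports by at most $|s|$; see \cite{Si}. Write $P_t=\int_\R g_t(s)\cos(s\sqrt L)\,ds$, where $g_t(s)=(4\pi t)^{-1/2}e^{-s^2/(4t)}$. Let $\eta$ be smooth and even, with $\eta(s)=0$ for $|s|\le1/4$ and $\eta(s)=1$ for $|s|\ge1/2$. Put
\[
\zeta(\xi)=\int_\R\eta(s/d)g_t(s)\cos(s\xi)\,ds .
\]
If $f$ vanishes outside $K_1$, then $P_tf-\zeta(\sqrt L)f$ vanishes near $K_2$, and it lies in the domain of every power of $L$. As $D$ and $L$ are local,
\[
DL^nP_tf=\mathcal RL^{n+k/2}\zeta(\sqrt L)f\quad\text{on }K_2 .
\]
Finally,
\[
\sup_\xi|\xi|^{2n+k}|\zeta(\xi)|\le\big\|\partial_s^{2n+k}\big(\eta(\cdot/d)g_t\big)\big\|_1\le Ct^{-n-k/2}e^{-cd^2/t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-weights}]
Let $1<p<q_0$, $w\in A_p\cap RH_{(q_0/p)'}$ and $v=w^{1-p'}$. By \eqref{eq-dualweight} there is $q\in(p,q_0)$ such that $v\in A_{p'/q'}$. Hence $\mathcal M_{q'}$ is bounded on $L^{p'}_v$. By duality it suffices to prove
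\begin{equation}\label{eq-goal}
\|\mathcal R^*g\|_{L^{p'}_v}\le C\|\mathcal M_{q'}g\|_{L^{p'}_v}
\end{equation}
for bounded $g$ with bounded support.

Let $Q$ be a cube of side $\ell$ and let $\mathcal A=I-(I-P_{\ell^2})^n$. We check the hypotheses of Theorem \ref{thm-AM} for
\[
F=|\mathcal R^*g|,\qquad F_Q'=|\mathcal A\mathcal R^*g|,\qquad F_Q''=|(I-\mathcal A)\mathcal R^*g| .
\]
On $Q$ we have $F_Q'\le C\sum_{i=1}^nH_{i\ell^2}F\le C\inf_Q\mathcal MF$.

To estimate $F_Q''$, let $|\phi|\le\chi_{Q\cap\Omega}$. By the spectral theorem,
\[
\mathcal R(I-\mathcal A)\phi=\frac1{\Gamma(k/2)}\int_0^\infty\!\!\int_{[0,\ell^2]^n}DL^nP_{t+s_1+\dots+s_n}\phi\,ds\;t^{k/2-1}dt .
\]
Put $Q_1=2Q$ and $Q_j=2^jQ\setminus2^{j-1}Q$ for $j\ge2$. The bound in Lemma \ref{lem-offdiag} is at most $C(t+d^2)^{-n-k/2}$. So, for $j\ge2$,
\[
\|\mathcal R(I-\mathcal A)\phi\|_{L^q(Q_j)}\le C|Q|^{1/q}\ell^{2n}\int_0^\infty\frac{t^{k/2-1}\,dt}{(t+4^j\ell^2)^{n+k/2}}\le C4^{-jn}|Q|^{1/q}.
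\]
The final bound also holds for $j=1$, because $\mathcal R$ is bounded on $L^q$. Therefore
\[
\fint_QF_Q''=\frac1{|Q|}\sup_\phi|\langle g,\mathcal R(I-\mathcal A)\phi\rangle|\le C\sum_{j\ge1}4^{-jn}2^{jn/q'}\inf_Q\mathcal M_{q'}g\le C\inf_Q\mathcal M_{q'}g .
\]
Since $\mathcal R^*$ is bounded on $L^{p'}$, we have $\mathcal MF\in L^{p'}(\Rn)$. Theorem \ref{thm-AM} thus applies with the bounded weights $\min\{v,N\}$, and its constant is independent of $N$. Letting $N\to\infty$ gives \eqref{eq-goal}.
\end{proof}

\end{document}
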